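\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Exponential Sums Beyond Vinogradov's Exponent\\ via Vojta's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Suppose that $f:[0,N]\to\R$ is infinitely differentiable, and that
\begin{equation}\label{class}
a_jN^{-j}\le |f^{(j)}(x)|\le b_jN^{-j}\qquad (j\ge1)
\end{equation}
for given sequences $\mathcal{A}=(a_j)$ and $\mathcal{B}=(b_j)$ of positive
numbers. Heath-Brown's $k$-th derivative estimate \cite[Theorems 1 \& 4]{HB}
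shows that
\begin{equation}\label{hb}
\sum_{n\le N}e(Tf(n))\ll N^{1-49/(80k^2)+\ep}\qquad (T=N^k,\ k\ge2).
\end{equation}
A saving of order $1/k^2$ in the exponent has been the characteristic
outcome of Vinogradov's method since 1958. The proof of (\ref{hb}) already
uses the sharp form of Vinogradov's mean value theorem \cite{BDG}, so
nothing more can be gained from that source. The same order appears in
arithmetic problems. Thus if $q=N^k$ is a power of a fixed prime $p$, if
$g\ge 2$ is fixed, and if $p\nmid ag$, then Korobov \cite{Kor} gives
\begin{equation}\label{kor}
\sum_{n\le N}e(ag^n/q)\ll N^{1-c/k^2}.
\end{equation}
For later work on these sums see Vandehey \cite{Van} and Kerr, M\'erai and
Shparlinski \cite{KMS}.

One can do better in a few special situations. For logarithmic phases there
is an Euler product, and the zero-free half-plane of \cite{QRH} yields a
saving independent of $k$. For $k$-th powers of suitably factorable
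integers, Chow and Dietmann \cite{CD} and Davidson \cite{Dav} obtain mean
value estimates with only $O(k)$ variables. For the related problem of
counting integer points very close to a curve, Konyagin's method \cite{Kon}
produces exponents of order $1/k$. None of these arguments applies to
(\ref{kor}), or to a phase as simple as $Te^{n/N}$.

In this paper we replace $1/k^2$ by a multiple of $1/k$ for these and other
sums. This is the order that Mordell \cite{Mor} reached for complete sums
of degree $k$. In place of Vinogradov's mean value theorem we use the
following case of Vojta's Main Conjecture \cite[Conjecture 3.4.3]{V1}.

\medskip\noindent{\bf Vojta's inequality.}
{\em Let $Y$ be a smooth, geometrically irreducible projective variety over
$\Q$, with canonical divisor $K_Y$. Let $D$ be a reduced divisor with simple
normal crossings, let $A$ be a big divisor, and let $\ep>0$. Then
\begin{equation}\label{vojta}
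\lambda_{D,\infty}(P)+h_{K_Y}(P)\le\ep h_A(P)+O(1)
\end{equation}
for all $P\in Y(\Q)$ outside a proper Zariski closed subset. Here $h$
denotes the logarithmic height and $\lambda_{D,\infty}$ the archimedean
local height.}
\medskip

A proof of Vojta's conjecture has very recently been announced \cite{OV},
and has already been applied to toral eigenfunctions \cite{Tor}. We have not
checked that proof, and so we list (\ref{vojta}) as a hypothesis wherever it
is needed. Everything else that we use is classical. From now on $k$ and $N$
are positive integers.

We begin with exponential and trigonometric phases.

\begin{theorem}\label{T1}
Assume Vojta's inequality. Let $F$ be a non-zero real solution of an equation
\[F^{(r)}+\gamma_{r-1}F^{(r-1)}+\ldots+\gamma_0F=0\]
with real constant coefficients and $\gamma_0\ne0$. If $N\le T\le N^k$ then
\[\sum_{n\in I}e(TF(n/N))\ll_{F,k,r}N^{1-1/(3400r^3k)}\]
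for every interval $I\subseteq(0,N]$.
\end{theorem}

For instance one may take $F(x)=e^x$, which gives a phase of the type
(\ref{class}), or $F(x)=\cos 2\pi x$. There is no averaging here, and no
exceptional set of values of $T$. Korobov's sums behave in the same way.

\begin{theorem}\label{T2}
Assume Vojta's inequality. Let $q$ be a power of a prime $p$, and let $a$
and $g\ge2$ be integers prime to $p$. If $N\le q\le N^k$ then
\[\sum_{n\le N}e(ag^n/q)\ll_{p,g,k}N^{1-1/(3400k)}.\]
\end{theorem}

For an arbitrary phase of the type (\ref{class}) we obtain the same order of
saving on average over any well-spaced set of multipliers. The number of
multipliers required does not grow with $k$.

\begin{theorem}\label{T3}
Assume Vojta's inequality. Let $f$ satisfy (\ref{class}), let $|c_n|\le1$,
and let $M\le N$ be a positive integer. Suppose that
$t_1,\ldots,t_R\in[-M^k,M^k]$ are spaced at least $1$ apart, with
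$R\ge M^4$. Then
\[\sum_{i\le R}\Big|\sum_{n\le N}c_ne(t_if(n))\Big|
\ll_{k,\mathcal{A},\mathcal{B}}RNM^{-1/(160k+200)}.\]
\end{theorem}

For a monomial phase the multipliers can be supplied by factorizing $n$. We
write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$.

\begin{theorem}\label{T4}
Assume Vojta's inequality. Let $\alpha\in\R\setminus\{0,1,2,\ldots\}$ and
$0<\delta\le\tfrac13$. If $N\le T\le N^k$ then
\[\sum_{\substack{N<n\le2N\\ P^+(n)\le N^{1-\delta}}}e\big(T(n/N)^\alpha\big)
\ll_{\alpha,\delta,k}N^{1-\delta^2/(3500k)}.\]
\end{theorem}

The integers omitted have density $O(\delta)$, but we are unable to restore
them. In particular we obtain no new exponent pair, and no improvement for
general Weyl sums, whose phases satisfy differential equations only of order
comparable with $k$. Nor do we know how the implied constants depend on $k$,
so that $k$ must be kept fixed. The numerical constants have not been
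optimized, and the gain over (\ref{hb}) and (\ref{kor}) is for large $k$.

Theorem \ref{T2} may be applied with $a$ replaced by $ha$ for each $h\le N$,
after reducing the fraction. The Erd\H{o}s--Tur\'an inequality then gives the
following.

\begin{corollary}
Under the hypotheses of Theorem \ref{T2}, if $q\ge N^2$ then the points
$ag^n/q$ for $n\le N$ have discrepancy $O_{p,g,k}(N^{-1/(3500k)})$ modulo $1$.
\end{corollary}

This controls both the digits of $a/q$ in base $g$ and the final digits of
$g^n$ in base $p$.

Vojta's inequality enters only through the next result, which is a
Bernstein inequality for arbitrary finite sets of integer points.

\begin{theorem}\label{T5}
Assume Vojta's inequality. Given $n,d\ge1$ and $\ep>0$ there is a constant
$C$ as follows. If $\cX\subseteq\Z^n\cap[-H,H]^n$ has at least $C$ elements,
then there is a point $x\in\cX$ and a non-zero $y\in\Z^n$ such that
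\[|y\cdot\nabla\Phi(x)|\le CH^{\ep}\max_{z\in\cX}|\Phi(z)|\]
for every real polynomial $\Phi$ of degree at most $d$.
\end{theorem}

This lets us bound the number of solutions of a system of inequalities by
the number of solutions of its linearization. Over function fields one would
simply bound the dimension of a variety by that of its tangent space, as in
Sawin's work on Waring's problem \cite{Saw}. The idea that height
inequalities provide a derivative of a rational point appears in Vojta
\cite{V2} and Pasten \cite{Pas}. The use of many points at once to gain
uniformity follows Caporaso, Harris and Mazur \cite{CHM}. Our treatment of
the linearized problem uses Siegel's lemma in the manner of Konyagin
\cite{Kon}.

Section \ref{s2} formulates a general estimate and reduces it to a counting
problem. We prove Theorem \ref{T5} in Section \ref{s3}, and solve the counting
problem in Section \ref{s4}. Section \ref{s5} checks that the general
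estimate applies to our phases, and Section \ref{s6} deduces Theorems
\ref{T1}--\ref{T4}.

\section{Reduction to a Counting Problem}\label{s2}

We treat the real and $p$-adic cases together. Let $\K$ be $\R$ or $\Q_p$,
and give $\K^r$ the supremum norm $|\cdot|$ and its usual Haar measure. We
write $\|z\|$ for the distance from $z\in\R$ to the nearest integer. For
$z\in\Q_p$ we define $e(z)$ and $\|z\|$ by first replacing $z$ by its
$p$-adic fractional part.

Let $M$ be a large integer, and set
\[X=M^k,\qquad B=M^{1/40},\qquad L=B^{1/(2rk)},\qquad s=r(80k+100).\]
Implied constants may depend on $\K$, $k$, $r$ and on the constants implied
in our hypotheses. We call a map $u:\{1,\ldots,M\}\to\K^r$ with $|u(m)|\ll1$
{\em admissible} if there is a second such map $w$ with $|w(m)|\ll1$, and a
scalar $\lambda\in\K$ with $|\lambda|\gg M^{-1}$, satisfying two conditions.

\begin{itemize}
\item[(A)] The set $\{1,\ldots,M\}$ splits into arithmetic progressions of
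length $\asymp M^{1/2}$. On each of these, written as $m=m_0+\Delta h$ with
$h=0,1,\ldots$, there is a polynomial map $P:\K\to\K^r$ of degree at most
$2k+1$ with
\[|u(m)-P(h)|\ll X^{-1},\qquad |\lambda w(m)-P'(h)|\ll X^{-1}.\]
\item[(B)] If $\theta\in\K^r$ and $M\le|\theta|\le X$, there are only
$O(M/L)$ integers $m\le M$ such that $\|b\,\theta\cdot w(m)\|\le B^{-10}$
for some positive integer $b\le B$.
\end{itemize}
We say that the integers counted in (B) are {\em bad} for $\theta$.

\begin{lemma}\label{main}
Assume Vojta's inequality. Let $u$ be admissible and let $|c_m|\le1$. Suppose
that $t_1,\ldots,t_R\in\K^r$ satisfy $|t_i|\ll X$, that any closed ball of
radius $1$ contains $t_i$ for $O(1)$ indices $i$, and that $R\gg M^{4r}$. Then
\[\Sigma:=\sum_{i\le R}\Big|\sum_{m\le M}c_me(t_i\cdot u(m))\Big|
\ll RM^{1-1/(2s)}.\]
\end{lemma}

By an {\em obstruction} for a tuple $(m_1,\ldots,m_i)$ we mean a vector
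$\theta\in\K^r$ with
\[M\le|\theta|\le X\qquad\mbox{and}\qquad
\|\theta\cdot w(m_l)\|\le B^{-12}\quad(l\le i).\]
A tuple $\bm\in\{1,\ldots,M\}^s$ with no obstruction will be called
{\em regular}. We put $u(\bm)=u(m_1)+\ldots+u(m_s)$ and
\[\cN=\max_{z\in\K^r}\#\{\bm\mbox{ regular}:\ |u(\bm)-z|\le X^{-1}\}.\]
The following two lemmas will be proved in Section \ref{s4}.

\begin{lemma}\label{reg}
All but $O(M^{s-1/2})$ of the tuples $\bm$ are regular.
\end{lemma}

\begin{lemma}\label{count}
Assume Vojta's inequality. Then $\cN\ll M^{s+3r}X^{-r}$.
\end{lemma}

The point is that $s$ grows only linearly with $k$, while the loss $M^{3r}$
over the expected value does not grow with $k$ at all.

To deduce Lemma \ref{main} we apply H\"older's inequality, which gives
\[\Sigma^s\le R^{s-1}\sum_{i\le R}\sum_{\bm}\eta_i\,c_{m_1}\ldots c_{m_s}
e(t_i\cdot u(\bm))\]
with suitable $\eta_i$ of modulus $1$. By Lemma \ref{reg} the irregular tuples
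contribute $O(RM^{s-1/2})$ to the double sum. For the regular tuples we use
the double large sieve. This states that if $|t_i|\ll X$ and $|z_j|\ll1$, and
if $\eta_i$ and $\xi_j$ have modulus at most $1$, then
\[\Big|\sum_{i,j}\eta_i\xi_je(t_i\cdot z_j)\Big|^2\ll
X^r\,\#\{i,i':|t_i-t_{i'}|\le1\}\;\#\{j,j':|z_j-z_{j'}|\le X^{-1}\}.\]
For $\K=\R$ this is due to Bombieri and Iwaniec \cite[Lemma 2.4]{BI}. For
$\K=\Q_p$ it follows from Cauchy's inequality and the orthogonality of the
characters of $(\Z/p^\nu\Z)^r$, with $p^\nu\asymp X$. By Lemma \ref{count}
the regular tuples therefore contribute
\[\ll(X^rRM^s\cN)^{1/2}\ll RM^s(M^{3r}/R)^{1/2}\ll RM^{s-1/2}.\]
Hence $\Sigma^s\ll R^sM^{s-1/2}$, and Lemma \ref{main} follows.

\section{Tangent Vectors}\label{s3}

Our first step is to convert (\ref{vojta}) into a supply of integer vectors
along which given polynomials have small logarithmic derivatives.

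\begin{lemma}\label{many}
Assume Vojta's inequality. Let $\cF\subset\Z[x_1,\ldots,x_n]$ be a finite set
containing $x_1,\ldots,x_n$, and let $1\le\ell\le n$. Then there is a Zariski
closed set $W_0\subset\mathbb{A}^n$ of dimension less than $\ell$ with the
following property. If $H,U\ge1$, and if $x\in\Z^n\setminus W_0$ has
$|x|\le H$, there are $\gg_{\cF}U^\ell H^{-1}$ vectors $y\in\Z^n$ for which
\begin{equation}\label{logder}
|y\cdot\nabla F(x)|\le U|F(x)|\qquad(F\in\cF).
\end{equation}
\end{lemma}

Let $W\subseteq\mathbb{A}^n$ be irreducible over $\Q$, of dimension
$e\ge\ell$. It is enough to prove the bound for the integer points of $W$
outside a proper closed subset. We can then start with $W=\mathbb{A}^n$ and
pass repeatedly to the components of the exceptional sets. We may take $W$ to
be geometrically irreducible, since otherwise all its rational points are
singular.

Let $\cF'$ consist of those $F\in\cF$ that do not vanish identically on $W$.
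By Hironaka's theorem there is a smooth projective variety $Y$, with a
birational morphism onto the closure of $W$ in $\mathbb{P}^n$, and a reduced
simple normal crossings divisor $D$ on $Y$, as follows. The support of $D$
contains the zeros and poles of every $F\in\cF'$, and also the pull-back $A$
of the hyperplane at infinity. The divisor $A$ is big. After discarding a
proper closed subset of $W$ we may assume that the morphism is an isomorphism
above $x$, that the corresponding point $P\in Y(\Q)$ is not on $D$, and that
(\ref{vojta}) holds at $P$ with $\ep=1$.

Let $v_1,\ldots,v_e$ be a basis for the lattice $\Lambda$ of integer vectors
in the tangent space $T_xW=T_PY$, and put $v=v_1\wedge\ldots\wedge v_e$. Fix
an adelic metric on the canonical bundle of $Y$, and write $|v|_\infty$ and
$|v|_p$ for the dual norms. Then
\[h_{K_Y}(P)=\log|v|_\infty+\sum_p\log|v|_p+O(1).\]
The forms $dx_I=dx_{i_1}\wedge\ldots\wedge dx_{i_e}$ have poles only along
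$A$, and the local height $\lambda_{A,p}(P)=\log\max(1,|x|_p)$ vanishes for
every prime $p$. Hence $|dx_I(v)|_p\le C_p|v|_p$, where the $C_p$ are
independent of $x$ and almost all equal to $1$. The numbers $dx_I(v)$ are
integers with no common factor, since $\Lambda$ is primitive. Thus
$|v|_p\ge C_p^{-1}$, and so $\log|v|_\infty\le h_{K_Y}(P)+O(1)$.

Now choose $F_1,\ldots,F_e\in\cF'$ so as to maximize $|\omega(v)|$, where
\[\omega=\frac{dF_1}{F_1}\wedge\ldots\wedge\frac{dF_e}{F_e}.\]
The maximum is positive because $\cF$ contains the coordinates. Each of the
finitely many possible forms $\omega$ has at most simple poles along $D$, and
no other poles. Therefore
\[\log|\omega(v)|\le\log|v|_\infty+\lambda_{D,\infty}(P)+O(1)
\le h_A(P)+O(1)\le\log H+O(1).\]
By the maximality and Cramer's rule, each linear form $dF/F$ on $T_xW$ with
$F\in\cF'$ is a combination of the $dF_i/F_i$ with coefficients in $[-1,1]$.
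For the remaining $F\in\cF$ the form $dF$ vanishes on $T_xW$. Thus
(\ref{logder}) holds throughout the parallelepiped in $\Lambda\otimes\R$
given by $|dF_i(y)/F_i(x)|\le U/e$ for $i\le e$. Relative to $\Lambda$ this
has volume $(2U/e)^e/|\omega(v)|\gg U^eH^{-1}$. A symmetric convex body of
relative volume $V$ contains at least $2^{-e}V$ lattice points, and the
lemma follows.
\bigskip

We can now prove Theorem \ref{T5}. Let $\psi(x)\in\Z^\mu$ be the vector of
all monomials in $x$ of degree at most $d$, and fix an integer $\ell$ with
\begin{equation}\label{ell}
\ep\ell-1>\mu n(1+\ep).
\end{equation}
We apply Lemma \ref{many} to points $(x^{(1)},\ldots,x^{(\ell)})$ of
$\mathbb{A}^{n\ell}$, taking $\cF$ to be the set of all minors of the matrix
with rows $\psi(x^{(1)}),\ldots,\psi(x^{(\ell)})$. The coordinates occur among
the $1\times1$ minors.

A variety of dimension $e$ and degree $d_0$ has at most $d_0(\#E)^e$ points
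with all coordinates in a given finite set $E$. Hence $W_0$ contains
$O((\#\cX)^{\ell-1})$ points of $\cX^\ell$. If $C$ is large enough we may
therefore fix a point $(x^{(1)},\ldots,x^{(\ell)})\in\cX^\ell\setminus W_0$,
and moreover $H$ will be large. Let $\rho$ be the rank of the matrix at this
point. Let $F_0$ be a $\rho\times\rho$ minor of largest absolute value, and
let $J$ be its set of rows.

With $U=H^\ep$ we obtain $\gg H^{\ep\ell-1}$ vectors
$(y^{(1)},\ldots,y^{(\ell)})$, all of whose entries have modulus at most
$H^{1+\ep}$. By (\ref{ell}) two of them have the same components $y^{(i)}$
for all $i\in J$. Their difference is a non-zero integer vector, which we
again denote by $(y^{(1)},\ldots,y^{(\ell)})$. Writing $\partial$ for the
derivative along it, we have
\begin{equation}\label{dF}
y^{(i)}=0\quad(i\in J),\qquad |\partial F|\le2H^\ep|F|\quad(F\in\cF)
\end{equation}
at our chosen point.

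Choose $l$ with $y^{(l)}\ne0$. For $i\in J$ let $F_i$ be the determinant
obtained from $F_0$ on replacing row $i$ by row $l$, so that $|F_i|\le|F_0|$.
Each component of
\[F_0\,\psi(x^{(l)})-\sum_{i\in J}F_i\,\psi(x^{(i)})\]
is either identically zero or is, up to sign, a minor of order $\rho+1$. Such
a minor vanishes at our point, and by (\ref{dF}) so does its derivative. Since
$\partial$ kills $F_0$ and the rows indexed by $J$, we deduce that
\[\partial\psi(x^{(l)})=\sum_{i\in J}\frac{\partial F_i}{F_0}\,\psi(x^{(i)}),
\qquad \Big|\frac{\partial F_i}{F_0}\Big|\le2H^\ep.\]
On taking the scalar product with the coefficient vector of $\Phi$ we find that
\[|y^{(l)}\cdot\nabla\Phi(x^{(l)})|\le2\mu H^\ep\max_{z\in\cX}|\Phi(z)|,\]
which proves Theorem \ref{T5}.
\bigskip

We shall use the theorem in the following form. No restriction is placed on
the size of the coefficients.

\begin{lemma}\label{lin}
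Assume Vojta's inequality. Let $\Phi:\K^n\to\K^r$ be a polynomial map of
degree at most $d$, with derivative $D\Phi$, and let $\ep,\eta>0$ and
$d,H,Z\ge1$. Let $\cX\subseteq\Z^n\cap[-H,H]^n$ be a set on which
$|\Phi(x)|\le\eta$. Suppose that
\[\#\big\{y\in\Z^n\cap[-H^{1+\ep},H^{1+\ep}]^n:\ |D\Phi(x)y|\le\eta H^\ep\big\}\le Z\]
for each $x\in\cX$. Then $\#\cX\ll_{n,r,d,\ep}ZH^\ep$.
\end{lemma}

We may assume that $H$ is large. Put $Q=\lceil4ZH^\ep\rceil$. Given
$\beta\in[0,1)^n$ we say that $x\in\cX$ is {\em isolated} if
$\|\beta\cdot y\|>H^\ep/Q$ for every non-zero $y$ counted above. For a given
$x$ this fails on a set of $\beta$ of measure at most $2ZH^\ep/Q\le\tfrac12$.
We may therefore fix $\beta$ so that at least half the points are isolated.
There is then a set $\cX'$ of at least $\#\cX/(2Q)$ isolated points, and a real
number $\xi$, such that
\[|\beta\cdot x-x_0-\xi|\le Q^{-1}\qquad(x\in\cX'),\]
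where $x_0=[\beta\cdot x]$. It suffices to show that $\#\cX'\ll1$.

Suppose first that $\K=\R$. If $\#\cX'$ is large we apply Theorem \ref{T5} to
the points $(x,x_0)$, with $\ep/2$ in place of $\ep$. We use its conclusion
for the coordinates of $x$, for the components of $\Phi$, and for
$\beta\cdot x-x_0-\xi$. This produces $x\in\cX'$ and a non-zero integer vector
$(y,y_0)$ with
\begin{equation}\label{yy}
\max_{i\ge1}|y_i|\le H^{1+\ep},\quad |D\Phi(x)y|\le\eta H^\ep,\quad
|\beta\cdot y-y_0|\le H^\ep/Q\le\tfrac14.
\end{equation}
The last condition shows that $y\ne0$, and this is impossible since $x$ is
isolated.

When $\K=\Q_p$ we may decrease $\eta$ to a power of $p$ and then rescale so
that $\eta=1$. Let $\Psi$ be the polynomial map over $\Q$ obtained by
replacing each coefficient of $\Phi$ by its fractional part. For $x\in\cX'$
the vector $z=\Psi(x)$ lies in $\Z^r$, with entries $O(H^d)$. We apply
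Theorem \ref{T5} to the points $(x,x_0,z)$, with $\ep/(2d)$ in place of $\ep$.
Since $\Psi(x)-z$ vanishes at all these points, the resulting integer vector
has the form $(y,y_0,D\Psi(x)y)$. Hence $|D\Phi(x)y|\le1$, and we reach
(\ref{yy}) and the same contradiction. This proves the lemma.

\section{The Regular Tuples}\label{s4}

We first establish Lemma \ref{reg}. Choose $m_1,\ldots,m_s$ independently and
uniformly from $\{1,\ldots,M\}$, and for $0\le i\le s$ define
\[\Theta_i=\big\{\theta\in\K^r:\ |\theta|\le2^{-i}MX,\ \
\|\theta\cdot w(m_l)\|\le2^{-i}B^{-10}\ \ (l\le i)\big\}.\]
These sets decrease with $i$. The first has measure $O((MX)^r)$, and the last
has measure $\gg B^{-10r}$, since $w$ is bounded.

For each tuple $(m_1,\ldots,m_i)$ which has an obstruction we fix one such
obstruction $\theta$ in advance. We then call step $i+1$ a failure if
$m_{i+1}$ is bad for $\theta$, and a success otherwise. By (B) the probability
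of a failure is $O(1/L)$, whatever the values of $m_1,\ldots,m_i$.

Suppose that step $i+1$ is a success, and consider the translates
$b\theta+\Theta_{i+1}$ for $1\le b\le B$. They all lie in $\Theta_i$, because
$|b\theta|\le BX$ and $\|b\theta\cdot w(m_l)\|\le B^{-11}$ for $l\le i$. If
two of them met we would have $\|(b-b')\theta\cdot w(m_{i+1})\|\le B^{-10}$,
so that $m_{i+1}$ would be bad. They are therefore disjoint, and the measure
drops by a factor at least $[B]$ at this step. It follows that the number
$\sigma$ of successes satisfies
\[[B]^\sigma\ll(MXB^{10})^r=B^{r(40k+50)}=B^{s/2},\]
whence $\sigma\le s/2$ for large $M$.

If $\bm$ is irregular then each of its initial segments has an obstruction,
and so there must be at least $s/2$ failures. The probability of this is
\[\ll L^{-s/2}\le B^{-20}=M^{-1/2},\]
which proves Lemma \ref{reg}.
\bigskip

For Lemma \ref{count} we begin with the linearized problem. Put
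$X_1=XM^{-7/4}$. We claim that if $\bm$ is regular and $V\ge B^{12}$ is an
integer, then
\begin{equation}\label{linear}
\#\Big\{y\in\Z^s\cap[-V,V]^s:\ \Big|\sum_{i\le s}y_iw(m_i)\Big|\le X_1^{-1}\Big\}
\ll V^s(M/X_1)^r.
\end{equation}
To see this we use the Fej\'er kernel
\[G(z)=\sum_{|y|\le2V}\Big(1-\frac{|y|}{2V}\Big)e(yz)\ll\frac{V}{(1+V\|z\|)^2}.\]
Let $\chi(\theta)=\prod_{\nu\le r}\max(0,1-2|\theta_\nu|/X_1)$ when $\K=\R$, and
let $\chi$ be the indicator function of the ball $|\theta|\le X_1$ when
$\K=\Q_p$. Its Fourier transform is non-negative, and is $\gg X_1^r$ on the
ball $|z|\le X_1^{-1}$. The left side of (\ref{linear}) is therefore
\[\ll X_1^{-r}\int_{|\theta|\le X_1}\prod_{i\le s}G(\theta\cdot w(m_i))\,d\theta.\]
Divide $(\R/\Z)^s$ into cubes of side $1/V$. If $\theta$ and $\theta'$ place
the point $(\theta\cdot w(m_i))_{i\le s}$ in the same cube then
$|\theta-\theta'|<M$, since otherwise $\theta-\theta'$ would be an
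obstruction. Each cube thus corresponds to a set of measure $O(M^r)$. The
maxima of the integrand on the various cubes have sum $O(V^s)$, and
(\ref{linear}) follows.

Now fix $z\in\K^r$. Let $H\asymp M^{1/2}$ be the greatest length of the
progressions in (A), and restrict each $m_i$ to one progression, with
polynomial $P_i$ say. There are $O((M/H)^s)$ ways to do this. We apply Lemma
\ref{lin} with
\[\Phi(h_1,\ldots,h_s)=\sum_{i\le s}P_i(h_i)-z,\qquad
\eta\asymp X^{-1},\qquad \ep=\frac1{2s+2},\]
taking $\cX$ to correspond to the regular tuples with $|u(\bm)-z|\le X^{-1}$.
By (A), any vector $y$ counted in Lemma \ref{lin} satisfies
\[\Big|\sum_{i\le s}y_iw(m_i)\Big|\ll|\lambda|^{-1}H^{1+\ep}X^{-1}
\ll M^{(3+\ep)/2}X^{-1},\]
so that the left side is at most $X_1^{-1}$ for large $M$. In view of
(\ref{linear}) we may take $Z\ll H^{(1+\ep)s}M^{11r/4}X^{-r}$. Hence
\[\cN\ll(M/H)^sH^{\ep}Z\ll M^sH^{1/2}M^{11r/4}X^{-r}\ll M^{s+3r}X^{-r},\]
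and Lemma \ref{count} is proved.

\section{Admissible Phases}\label{s5}

This section makes no use of Vojta's inequality. Condition (B) will come from
the following elementary observation.

\begin{lemma}\label{siegel}
Let $Q$ be a real polynomial of degree $j\le2k$, where $j\ge1$, with leading
coefficient $\alpha$. Suppose that there are $2j$ distinct integers
$h_l\in[0,L]$, and positive integers $b_l\le B$, such that
$\|b_lQ(h_l)\|\ll B^{-10}$. Then there is a non-zero integer $t\ll B^5$ with
$\|t\alpha\|\ll B^{-7}$.
\end{lemma}

Note that $L^j\le B$. The $j$ equations
\[\sum_{l\le2j}z_lb_lh_l^a=0\qquad(0\le a<j)\]
in $2j$ unknowns have coefficients of size at most $B^2$. By Siegel's lemma
they have a non-zero integer solution with $z_l\ll B^2$. Let $a$ be the least
exponent for which $t=\sum z_lb_lh_l^a$ is non-zero. A Vandermonde determinant
shows that $j\le a<2j$, whence $t\ll B^5$. The minimality of $a$ gives
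\[t\alpha=\sum_{l\le2j}z_lh_l^{a-j}\,b_lQ(h_l),\]
and the lemma follows since the integers $z_lh_l^{a-j}$ are $O(B^3)$.

\begin{lemma}\label{real}
Let $u:[1,M]\to\R^r$ be smooth, with $|u^{(j)}(x)|\ll M^{-j}$ for
$0\le j\le2k+2$. Suppose that, for each $\theta\in\R^r$ and $3\le j\le k+2$,
one has
\begin{equation}\label{lower}
|\theta\cdot u^{(j)}(m)|\ge B^{-1/2}|\theta|M^{-j}
\end{equation}
for all but $O(M/L)$ integers $m\le M$. Then $u$ is admissible.
\end{lemma}

We take $w=Mu'$ and $\lambda=M^{-1}$. Condition (A) is then Taylor's theorem
on intervals of length $\asymp M^{1/2}$.

For (B), let $j$ be the least integer with $M^j\ge|\theta|B^6$, so that
$2\le j\le k+1$. The integer $\Delta=[M(|\theta|B^6)^{-1/j}]$ satisfies
\[1\le\Delta\le M^{1/2},\qquad|\theta|(\Delta/M)^j\asymp B^{-6}.\]
We discard the integers at which (\ref{lower}) fails for the derivative of
order $j+1$. We cover $\{1,\ldots,M\}$ by $O(M/L)$ progressions with
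difference $\Delta$ and at most $L+1$ terms, and show that each contains fewer
than $2j$ of the remaining bad integers.

If this is false, we may write $2j$ of them as $m_0+\Delta h_l$ with
$0\le h_l\le L$, where $m_0$ is the smallest. Let $Q(h)$ be the Taylor
polynomial of degree $j$ for $\theta\cdot w(m_0+\Delta h)$ about $h=0$. The
error at each $h_l$ is
\[\ll|\theta|(\Delta L/M)^{j+1}\ll B^{-6}M^{-1/2}B^2=B^{-24},\]
so that Lemma \ref{siegel} applies. The leading coefficient satisfies
$B^{-13/2}\ll|\alpha|\ll B^{-6}$. Thus $t\alpha\ll B^{-1}$, and hence
$\|t\alpha\|=|t\alpha|\gg B^{-13/2}$. This contradicts the bound
$\|t\alpha\|\ll B^{-7}$, and proves the lemma.

\begin{lemma}\label{padic}
Let $g>1$ be a fixed integer with $g\equiv1\pmod{p^2}$. Then $u(m)=g^m$ is
admissible for $\K=\Q_p$ and $r=1$.
\end{lemma}

Here we take $w=u$. For (A) we use the residue classes modulo a power
$\Delta_0\asymp M^{1/2}$ of $p$, and put $\lambda=\Delta_0\log g$, with the
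$p$-adic logarithm. Then $|\lambda|_p\asymp M^{-1/2}$ and
$g^{m_0+\Delta_0h}=g^{m_0}\exp(\lambda h)$. Since
$|\lambda^i/i!|_p\le(p|\lambda|_p)^i$, we obtain $P$ by truncating the
exponential series at degree $2k$.

For (B), let $j$ be the least integer with $M^{j/2}\ge|\theta|_pB^{-6}$, so
that $2\le j\le2k$. Let $\Delta$ be the largest power of $p$ not exceeding
$(|\theta|_pB^{-6})^{1/j}$. Then $M^{1/4}\ll\Delta\le M^{1/2}$ and
$|g^\Delta-1|_p\asymp\Delta^{-1}$. In the expansion
\[\theta g^{m_0+\Delta h}=\sum_{i\ge0}\theta g^{m_0}(g^\Delta-1)^i\binom hi\]
the coefficient with $i=j$ has $p$-adic absolute value $\asymp B^6$. All later
coefficients lie in $\Z_p$, since $\Delta\gg B^{10}$. The fractional part of
the sum is therefore congruent modulo $1$ to $Q(h)$, where $Q$ is a rational
polynomial of degree $j$ whose leading coefficient $\alpha$ has exact
denominator $\asymp B^6$. Consequently $\|t\alpha\|\gg B^{-6}$ for every
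non-zero integer $t\ll B^5$. By Lemma \ref{siegel}, a progression with
difference $\Delta$ and at most $L+1$ terms contains fewer than $2j$ bad
integers, and (B) follows as before.

\section{Deduction of the Theorems}\label{s6}

We may suppose throughout that $M$ and $N$ are large. We start with Theorem
\ref{T3}. Put $D=[N/M]$. Each residue class modulo $D$ in $\{1,\ldots,N\}$
consists of integers $n_0+Dm$ with $1\le m\le M'$, where $M\le M'\le2M$. By
(\ref{class}) and Lemma \ref{real} the function $u(m)=f(n_0+Dm)-f(0)$ is
admissible, with $M'$ in place of $M$ and $r=1$. We apply Lemma \ref{main},
in which $2s=160k+200$, and sum over the classes. This proves Theorem
\ref{T3}.
\bigskip

For Theorem \ref{T2} we let $\nu=p(p-1)$ and $M=\lceil N^{1/4}\rceil$. On
shifting $n$ by $\nu m$ and averaging over $m\le M$ we have
\[\sum_{n\le N}e(ag^n/q)=M^{-1}\sum_{n\le N}\sum_{m\le M}e(t_ng^{\nu m})+O(M),\]
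where $t_n=ag^n/q\in\Q_p$. Here $|t_n|_p=q\le M^{4k}$. Moreover
$|t_n-t_{n'}|_p\le1$ only when $g^n\equiv g^{n'}\pmod q$. The order of $g$
modulo $q$ is $\gg_{p,g}q\ge N$, so each ball of radius $1$ contains $t_n$
for $O(1)$ values of $n$. Since $g^\nu\equiv1\pmod{p^2}$, Lemmas \ref{main} and
\ref{padic} apply with $4k$ in place of $k$. Then $s=320k+100\le420k$, and our
sum is $O(N^{1-1/(3360k)})$, which is sufficient.
\bigskip

Next we consider Theorem \ref{T1}. Let $\mathcal{V}$ be the space of real
solutions of the differential equation, with any fixed norm. Let
$E_0,\ldots,E_{r-1}$ be the basis for which $(E_i^{(j)}(0))_{0\le i,j<r}$ is
the identity matrix, so that
\[F(x+y)=\sum_{0\le i<r}F^{(i)}(x)E_i(y).\]
We put $M=\lceil N^{1/(4r)}\rceil$ and $D=[N/M]$, and define
\[t_n=T\big(F^{(i)}(n/N)\big)_{0\le i<r},\qquad
u(x)=\big(E_i(Dx/N)\big)_{0\le i<r}.\]
Then
\[M\sum_{n\in I}e(TF(n/N))
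=\sum_{|n|\le N}\ \sum_{\substack{m\le M\\ n+Dm\in I}}e(t_n\cdot u(m)).\]
On the integers, the indicator function of $I$ can be written as
$\int_0^1\kappa(\xi)e(\xi n)d\xi$ with $\int_0^1|\kappa|\ll\log N$. Hence for
some real $\xi$ we have
\begin{equation}\label{shift}
\sum_{n\in I}e(TF(n/N))\ll\frac{\log N}{M}\sum_{|n|\le N}
\Big|\sum_{m\le M}e(\xi Dm)\,e(t_n\cdot u(m))\Big|.
\end{equation}

We check the hypotheses of Lemma \ref{main}, with $4rk$ in place of $k$.
Since $\gamma_0\ne0$, differentiation is an automorphism of $\mathcal{V}$. In
particular $F'$ is a non-zero solution, so that $(F',\ldots,F^{(r)})$ never
vanishes. Thus $[-1,1]$ splits into $O(1)$ intervals, on each of which some
fixed component of this vector has modulus $\gg1$. As $T\ge N$, each ball of
radius $1$ contains $t_n$ for $O(1)$ values of $n$. We also have
$|t_n|\ll M^{4rk}$ and $2N+1\gg M^{4r}$.

For admissibility only (\ref{lower}) needs comment. We have
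\[\theta\cdot u^{(j)}(m)=(D/N)^j\,G(Dm/N),\]
where $D/N\asymp M^{-1}$ and $G\in\mathcal{V}$ has norm $\asymp|\theta|$. We
may suppose that $|\theta|=1$. At each point of $[0,1]$ one of
$G,\ldots,G^{(r-1)}$ has modulus $\gg1$, while their derivatives are $O(1)$.
So $[0,1]$ splits into $O(1)$ intervals, on each of which $|G^{(i)}|\gg1$ for
a fixed $i<r$. Rolle's theorem and the usual sublevel set bound now show that,
for small $\eta$, the set where $|G|\le\eta$ consists of $O(1)$ intervals of
total length $O(\eta^{1/r})$. Thus (\ref{lower}) fails for
$\ll1+MB^{-1/(2r)}\ll M/L$ values of $m$.

Lemma \ref{main} therefore applies, with $s=r(320rk+100)\le420r^2k$. It bounds
(\ref{shift}) by $O(N^{1-1/(3360r^3k)}\log N)$, and Theorem \ref{T1} follows.
\bigskip

It remains to prove Theorem \ref{T4}. Given $n$ in the sum, we multiply its
prime factors together in decreasing order until the product $l$ first
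reaches $N^\delta$. This gives a unique factorization $n=lm$ with
\[l/P^-(l)<N^\delta\le l,\qquad P^+(l)\le N^{1-\delta},\qquad P^+(m)\le P^-(l).\]
Either $l$ is prime or $l<N^{2\delta}$. In both cases $l\le N^{1-\delta}$, and
hence $m>N^\delta$. We split the variables into $O(\log N)$ pairs of ranges
$R\le l<2R$ and $N_1<m\le2N_1$, where $R$ and $N_1$ are powers of $2$, each at
least $\tfrac12N^\delta$, with $RN_1\asymp N$.

The only conditions linking $l$ and $m$ are $P^+(m)\le P^-(l)$ and
$[N/l]<m\le[2N/l]$. Each of these three inequalities compares an integer
depending on $m$ with one depending on $l$, both of size $O(N)$. Each can
therefore be removed by a Fourier integral as above, at the cost of a factor
$O(\log N)$. We are left with sums
\[\sum_{R\le l<2R}\Big|\sum_{N_1<m\le2N_1}c_m\,e\big(t_l(m/N_1)^\alpha\big)\Big|,
\qquad t_l=T(lN_1/N)^\alpha,\]
in which $|c_m|\le1$. The numbers $t_l$ are $O(N^k)$, and their spacing is
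$\gg T/R\ge N^\delta$.

We now use Theorem \ref{T3} for $f(x)=(1+x/N_1)^\alpha$, with
$M=[\tfrac12N^{\delta/4}]$ and with $k'=[5k/\delta]$ in place of $k$. For
large $N$ we have $M\le N_1$, $M^4\le R$ and $|t_l|\le M^{k'}$. Since
$160k'+200\le867k/\delta$, the sum in Theorem \ref{T4} is
\[\ll N^{1-\delta^2/(3468k)}(\log N)^4,\]
and the proof is complete.

\end{document}
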